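\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathbb N}
\newcommand{\lp}[1]{\langle #1\rangle}

\title{Equalities of words that do not survive pumping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove that if an equality of words
$s_0u_1^ks_1\cdots u_m^ks_m=t_0v_1^kt_1\cdots v_n^kt_n$
holds for eight positive integers $k$, then it holds for all $k$. This answers a
question of Holub and Kortelainen. Earlier general bounds grow with $m+n$. If all
the words $s_i$ and $t_j$ are empty, then three positive integers suffice, which
is optimal. In general, three do not suffice.
\end{abstract}

\section{Introduction}

The word $\mathtt{ababa}$ is the product of $\mathtt{ab}$, $\mathtt a$ and
$\mathtt{ba}$, and its square is the product of their squares. For cubes the
coincidence disappears. Thus the well known equality
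\[
(\mathtt{ab})^k\,\mathtt a^k\,(\mathtt{ba})^k=(\mathtt{ababa})^k
\]
holds for two positive exponents only. One might expect that more factors allow
more coincidences. We show that their number is bounded by an absolute constant
for every equality of the form
\begin{equation}\label{eq:main}
s_0u_1^ks_1\cdots u_m^ks_m=t_0v_1^kt_1\cdots v_n^kt_n .
\end{equation}

The study of equations between products of powers goes back to Lyndon and
Sch\"utzenberger \cite{LS}, and to Appel and Djorup \cite{AD}. A recurring
observation is that noncommuting words satisfy such an equation for very few
exponents. For example, the description of binary codes that do not preserve
primitivity, formalized by Holub, Ra\v ska and Starosta \cite{HRS}, includes the
fact that for noncommuting $x$ and $y$ the word $x^jy^k$ is a proper power for at
most one pair of positive exponents. Equation \eqref{eq:main} is the general
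setting for this kind of question with one varying exponent. It arises whenever
two morphisms are compared on a word in which several factors are pumped together.

By the compactness theorem \cite{AL,Guba}, the system of equations \eqref{eq:main}
for $k=0,1,2,\dots$ is equivalent to a finite subsystem. Kortelainen \cite{Kor}
found such a subsystem of size linear in $m+n$, and Saarela \cite{Saa15} proved
that any $m+n$ of the equations imply the rest. Holub and Kortelainen \cite{HK}
asked whether there is an integer $q$, independent of $m$ and $n$, such that the
equations with $k\le q$ always suffice. They obtained positive answers when
$n=1$, and when the primitive roots of the pumped words on each side have equal
lengths.

The case where all $s_i$ and $t_j$ are empty was studied by Hakala and
Kortelainen \cite{HaK}, and by Holub \cite{Hol}, whose results with three
exponents require the exponents to be larger than one. Even for the equation
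$u_1^k\cdots u_m^k=v^k$, it was long unknown whether the exponents $1,2,3$ force
commutation. Saarela \cite{Saa17,Saa19} settled this by showing that three
positive exponents suffice when one side is a single power. To our knowledge, no
bound independent of $m$ and $n$ was known for \eqref{eq:main}.

We answer the question of Holub and Kortelainen with $q=7$. Moreover, any eight
positive exponents suffice. When all $s_i$ and $t_j$ are empty, any three positive
exponents suffice, whatever the number of powers on the two sides.

The proof builds on an idea of Saarela \cite{Saa17,Saa19}, also used by Nowotka
and Saarela \cite{NS}: give weights to letters so that a periodic word has bounded
prefix sums, and study the places where these sums are largest. We turn it into a
local statement about \emph{prefixes} of a periodic word. It can then be applied
at the beginning of \eqref{eq:main}, although neither side need be periodic.

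\section{Basic facts and notation}

Positions in a word are numbered by $\N=\{0,1,2,\dots\}$. A nonempty word is
\emph{primitive} if it is not a proper power. Every nonempty word is a power of
exactly one primitive word, its \emph{primitive root}. We write $x^\omega$ for the
infinite word $xxx\cdots$. We use the following standard facts, see \cite{Lot}.
\begin{itemize}
\item Two nonempty words commute if and only if they have the same primitive root.
\item If $x$ is primitive, then two occurrences in $x^\omega$ of the same word of
length $|x|$ start at positions congruent modulo $|x|$.
\item (Periodicity lemma \cite{FW}.) If $x$ and $w$ are primitive, and $x^\omega$
and $w^\omega$ have a common prefix of length $|x|+|w|$, then $x=w$.
\end{itemize}
We also need an obvious property of affine functions $\varphi(k)=\alpha+\beta k$:
\begin{equation}\label{eq:affine}
\text{if } k_1<k_2<k_3 \text{ and } \varphi(k_1),\varphi(k_3)\le\varphi(k_2),
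\text{ then $\varphi$ is constant.}
\end{equation}

\section{Main theorem}

It is convenient to have a name for the sides of \eqref{eq:main}.

\begin{definition}
A \emph{pattern} is a finite sequence of \emph{items}. An item is either a letter,
or a \emph{loop} $\lp y$, where $y$ is a nonempty word. The \emph{length} of the
loop is $|y|$. For a pattern $P$ and $k\in\N$, the word $P(k)$ is obtained by
replacing each loop $\lp y$ by $y^k$.
\end{definition}

The \emph{word} of an item is the letter itself, or $y$ in the case of $\lp y$. A
letter contributes one \emph{copy} of its word to $P(k)$, and a loop contributes
$k$ copies. Copies are numbered from $0$.

\begin{theorem}\label{th:main}
Let $U$ and $V$ be patterns. Suppose that $U(k)=V(k)$ holds for eight positive
integers $k$, or for seven distinct positive integers in arithmetic progression.
Then $U(k)=V(k)$ for all $k\in\N$.
\end{theorem}

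The proof compares how quickly the periodic beginnings of the two sides grow. Let
$x$ be a primitive word. The \emph{$x$-head} of a pattern $P$ is the longest
initial segment $H$ of $P$ such that $H(1)$ is a prefix of $x^\omega$, and the
lengths of all loops of $H$ are divisible by $|x|$. If these lengths add up to
$a|x|$, we call $a$ the \emph{$x$-rate} of $P$. Repeating or deleting a factor of
length divisible by $|x|$ turns a prefix of $x^\omega$ into a prefix of
$x^\omega$. Therefore
\begin{equation}\label{eq:head}
H(k)=x^{ak}H(0)\quad\text{is a prefix of $x^\omega$ for all } k\in\N .
\end{equation}

\begin{proof}[of Theorem \ref{th:main}]
Take a counterexample with the fewest loops and, among those, with the fewest
letters. If one pattern is empty, then so is the other, and there is nothing to
prove. If both begin with a letter, then the letters are equal and can be
cancelled. Hence we may assume that $U$ begins with a loop. Let $x$ be the
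primitive root of its word. The $x$-rate $a$ of $U$ is positive.

Suppose that the $x$-rate of $V$ is also $a$. By \eqref{eq:head}, we can cancel
$x^{ak}$ on both sides, that is, replace each head $H$ by the letters of $H(0)$.
This gives a counterexample with fewer loops. So the two rates differ. This is the
substantial case, and it is excluded by Theorem \ref{th:rates} below. \qed
\end{proof}

The number eight cannot be replaced by three.

\begin{example}\label{ex:three}
Let $x=\mathtt{ababa}$, let $Z(k)=(\mathtt{ab})^k\mathtt a^k(\mathtt{ba})^k$, and
fix $c\ge3$. The equality
\[
x^k\,Z(k)\,x^c=x^c\,Z(k)\,x^k
\]
is trivial for $k=c$. For $k\ne c$, it says that $Z(k)$ commutes with
$x^{|k-c|}$, that is, $Z(k)$ is a power of $x$. This is true for $k\le2$. It is
false for $k\ge3$, since $\mathtt{aaa}$ is not a factor of $x^\omega$. Hence the
equality holds exactly for $k\in\{0,1,2,c\}$.
\end{example}

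For patterns consisting of loops only, three is the right number. In such a
pattern, neighbouring loops with commuting words can be merged, since then
$u^kv^k=(uv)^k$. After merging, the result takes the following form.

\begin{theorem}\label{th:three}
Let $u_1,\dots,u_m$ and $v_1,\dots,v_n$ be lists of nonempty words such that no two
neighbours in either list commute. If
\[
u_1^k\cdots u_m^k=v_1^k\cdots v_n^k
\]
holds for three positive integers $k$, then $m=n$ and $u_i=v_i$ for all $i$.
\end{theorem}

\begin{proof}
If one list is empty, then so is the other. Otherwise $u_1$ and $v_1$ commute by
Lemma \ref{lem:first} below. Suppose that $|u_1|>|v_1|$, and write $u_1=v_1u'$.
Cancelling $v_1^k$ gives $(u')^ku_2^k\cdots u_m^k=v_2^k\cdots v_n^k$. Thus $n\ge2$,
and $u'$ commutes with $v_2$ by the same lemma. Then $v_1$ commutes with $v_2$, a
contradiction. The case $|u_1|<|v_1|$ is symmetric. Hence $u_1=v_1$, and we
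conclude by cancellation and induction. \qed
\end{proof}

The opening example shows that two positive exponents are not enough here.

Recall that a subset $T$ of a language $L$ is a \emph{test set} if any two
morphisms into a free monoid that agree on $T$ agree on $L$.

\begin{corollary}
For every pattern $P$, the words $P(1),\dots,P(7)$ form a test set of
$\{P(k)\mid k\in\N\}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:main} to the images of $P$ under the two morphisms, omitting
loops whose image is empty. \qed
\end{proof}

It remains to prove Lemma \ref{lem:first} and Theorem \ref{th:rates}. In
Section~\ref{sec:critical} we select one position in each period of $x^\omega$. In
Section~\ref{sec:prefixes} we show that these positions obstruct a pattern from
following $x^\omega$ for three different exponents. Section~\ref{sec:first}
applies this to the beginning of an equation.

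\section{Critical positions and the main idea}\label{sec:critical}

Let $x$ be a primitive word of length $p$. Call a set $D\subseteq\N$
\emph{periodic} if it is a nonempty union of residue classes modulo $p$. For such
a set, put
\[
N_D(t)=|D\cap[0,t)|,\qquad f_D(t)=N_D(t)-\frac{N_D(p)}{p}\,t .
\]
The function $f_D$ has period $p$, so it attains a maximum on every nonempty set
of positions. A \emph{progression of difference $g$} is a single residue class
modulo a divisor $g$ of $p$.

If $t<t'$ are consecutive elements of a periodic set $C$, then
$f_C(t')-f_C(t)=1-(t'-t)N_C(p)/p$. Consequently,
\begin{equation}\label{eq:progression}
\text{$f_C$ is constant on $C$ if and only if $C$ is a progression.}
\end{equation}

\begin{lemma}\label{lem:chain}
There are periodic sets $\N=C_0\supset C_1\supset\dots\supset C_r$ and
$D_0,\dots,D_{r-1}$ such that $C_r$ is a progression of difference $p$, and for
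each $j<r$:
\begin{itemize}
\item $C_{j+1}$ is the set of points at which the restriction of $f_{D_j}$ to $C_j$
is maximal;
\item if $C_j$ is not a progression, then $D_j=C_j$;
\item if $C_j$ is a progression of difference $g$, then $D_j$ consists of those
positions in one residue class modulo $g$ at which $x^\omega$ has one given letter.
\end{itemize}
Moreover, for every $j\le r$, each element of $C_r$ maximizes $f_{C_j}$ on $C_j$.
\end{lemma}

\begin{proof}
Suppose that $C_j$ has been constructed and is not a progression of difference
$p$. It is enough to find $D_j$ of the required form such that $f_{D_j}$ is not
constant on $C_j$. Then $C_{j+1}$ has fewer residue classes modulo $p$ than $C_j$,
so the construction terminates.

If $C_j$ is not a progression, use \eqref{eq:progression}. Let $C_j$ be a
progression of difference $g<p$. Since $x$ is primitive, some residue class modulo
$g$ carries two different letters of $x^\omega$. Let $D_j$ be the set of positions
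in this class that carry one chosen letter of the two. As $t$ runs through $C_j$,
the number $|D_j\cap[t,t+g)|$ takes both values $0$ and $1$. Hence
$f_{D_j}(t+g)-f_{D_j}(t)$ is not always zero.

The last claim follows from \eqref{eq:progression} if $C_j$ is a progression, and
from $C_r\subseteq C_{j+1}$ otherwise. \qed
\end{proof}

For each primitive word $x$ we fix one such chain, and call the elements of $C_r$
the \emph{critical positions} of $x^\omega$. Any $p$ consecutive positions contain
exactly one of them.

The main idea is as follows. Suppose that $Z(k_1)$, $Z(k_2)$ and $Z(k_3)$ are
prefixes of $x^\omega$, where $k_1<k_2<k_3$. The value of $f_{D_0}$ at a given point
of the pattern $Z$ is affine in $k$. If it is maximal for $k_2$, then it is maximal
for all three exponents by \eqref{eq:affine}. So the visits of the middle word to
$C_1$ are shared by the outer words. The outer words might make additional visits.
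In that case, however, the number of visits would be strictly convex in $k$, and
the middle word could not afterwards reach a maximum of $f_{C_1}$ on $C_1$. Thus,
if the middle word reaches a critical position, all three words visit $C_1$ at the
same points of the pattern. The argument can now be repeated with $C_2$, and so on.

\section{Three prefixes of a periodic word}\label{sec:prefixes}

We keep the notation of the previous section.

\begin{theorem}\label{th:prefixes}
Let $Z$ be a nonempty pattern and let $1\le k_1<k_2<k_3$. Fix an offset in the word
of the last item of $Z$, and let $t(k)$ be the position in $Z(k)$ that has this
offset in the last copy of that word. Suppose that
\begin{itemize}
\item $Z(k_2)$ is a prefix of $x^\omega$;
\item for $k=k_1,k_3$, the first $t(k)$ letters of $Z(k)$ form a prefix of
$x^\omega$;
\item $t(k_2)$ is critical.
\end{itemize}
Then $p$ divides the length of every loop of $Z$.
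\end{theorem}

\begin{proof}
Throughout the proof, $k$ ranges over $k_1,k_2,k_3$. Note that $k_2\ge2$.

Consider an item with word $y$, and let $e(k)$ be its number of copies, so $e(k)=1$
for a letter and $e(k)=k$ for a loop. A \emph{place} of the item is a triple
$(k,i,o)$ with $0\le i<e(k)$ and $0\le o<|y|$. It stands for the offset $o$ in the
copy number $i$. Its position in $Z(k)$ is
\begin{equation}\label{eq:position}
b(k)+i|y|+o,
\end{equation}
where $b$ is an affine function depending on the item. We say that a place belongs
to a set if its position does, and we evaluate functions at places in the same way.

A place is \emph{visible} if $k=k_2$ or its position is at most $t(k)$. All places
of items other than the last one are visible. The letters preceding a visible
place form a prefix of $x^\omega$.

Call a set $C$ \emph{regular on an item} if there are a set $O$ of offsets and a
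\emph{type}, which is one of ``all'', ``first'' and ``last'', with the following
property. A visible place $(k,i,o)$ of the item belongs to $C$ if and only if
$o\in O$ and, according to the type, $i$ is arbitrary, $i=0$, or $i=e(k)-1$. For a
letter the three types coincide, and we use the name ``last''. Call $C$
\emph{regular} if it is regular on every item.

We show by induction that every $C_j$ is regular. This is clear for $C_0$. Assume
that $C=C_j$ is regular. Since $t(k_2)\in C$, the type of the last item is ``all''
or ``last'', and $t(k)\in C$ for all three $k$. At a visible place of an item that
belongs to $C$, the value of $N_C$ is
\begin{equation}\label{eq:count}
B(k)+\epsilon\, i\,|O|+|O\cap[0,o)| .
\end{equation}
Here $\epsilon=1$ for the type ``all'', and $\epsilon=0$ otherwise. The function
$B$ is affine, since an earlier item with offset set $O'$ contributes $k|O'|$ if
its type is ``all'', and $|O'|$ otherwise.

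\medskip\noindent
\emph{Step 1. If $C$ is a progression of difference $g$, then $g$ divides the
length of every loop.}

Call a loop \emph{full} if its type is ``all'' and its offset set $O$ is nonempty.
For a full loop $\lp y$, two consecutive copies in $Z(k_2)$ contain elements of $C$
at distance $|y|$. So $g$ divides $|y|$, and $|O|=|y|/g$. By
\eqref{eq:progression}, the number $gN_C(t(k))-t(k)$ does not depend on $k$. By
\eqref{eq:count}, the coefficient of $k$ in $gN_C(t(k))$ is the total length of the
full loops. The coefficient of $k$ in $t(k)$ is the total length of all loops.
Hence every loop is full, which proves the claim.

\medskip
For $j=r$, Step 1 is the assertion of the theorem. Let therefore $j<r$. Put
$f=f_{D_j}$ and $C'=C_{j+1}$, and let $M$ be the maximum of $f$ on $C$. We have to
show that $C'$ is regular.

\medskip\noindent
\emph{Step 2. On the visible places of an item that belong to $C$, we have}
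\begin{equation}\label{eq:form}
f=\alpha_o+\beta k+\gamma i,
\end{equation}
\emph{where $\beta$ and $\gamma$ depend only on the item, $\alpha_o$ depends only
on the item and the offset, and $\gamma=0$ unless the type is ``all''.}

If $D_j=C$, an expression of this form follows from \eqref{eq:position} and
\eqref{eq:count}. Otherwise $C$ is a progression of some difference $g$, and
membership in $D_j$ is determined by the residue modulo $g$ and by the letter of
$x^\omega$. Before a visible place, the letters of $x^\omega$ are those of $Z(k)$.
By Step 1, the residue of a place depends only on its item and offset. So every
complete earlier copy of a given item contributes the same amount to $N_{D_j}$,
and the current copy contributes an amount depending only on $o$. This again gives
\eqref{eq:form}. Finally, for the types ``first'' and ``last'' we substitute $i=0$
and $i=e(k)-1$, respectively, to obtain $\gamma=0$.

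\medskip\noindent
\emph{Step 3. The set $C'$ is regular on the last item, and $t(k)\in C'$ for all
three $k$.}

By \eqref{eq:form}, the value $f(t(k))$ is affine in $k$. It is at most $M$, and it
equals $M$ for $k=k_2$. By \eqref{eq:affine} it equals $M$ for all three $k$. Hence
$\beta k+\gamma(e(k)-1)$ is constant, and on the last item \eqref{eq:form} can be
rewritten as
\[
f=\alpha'_o-\gamma\,(e(k)-1-i).
\]
The last copy in $Z(k_2)$ shows that $\alpha'_o\le M$ for all $o\in O$. If the type
is ``all'', then the place one copy before $t(k_2)$ shows that $\gamma\ge0$. Thus a
visible place in $C$ belongs to $C'$ if and only if $\alpha'_o=M$ and, in case
$\gamma>0$, it lies in the last copy. This proves the claim.

\medskip\noindent
\emph{Step 4. The set $C'$ is regular on the other items.}

Consider an item other than the last one. If $\gamma>0$, then $f$ can attain $M$ on
its places in $C$ only in the last copy. If $\gamma<0$, it can do so only in the
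first copy. Define the \emph{new type} of the item to be ``last'' or ``first''
accordingly, and to be the old type if $\gamma=0$. On the copies allowed by the new
type, the value of $f$ at an offset $o\in O$ is an affine function of $k$ alone.
Let $O_k$ be the set of those $o\in O$ for which this value is $M$. The item then
contains exactly $\nu(k)|O_k|$ positions of $C'$ in $Z(k)$, where $\nu(k)=k$ if the
new type is ``all'', and $\nu(k)=1$ otherwise.

Since $k_1\ge1$, a copy allowed by the new type exists for each of the three $k$.
The affine functions just mentioned are therefore at most $M$ at $k_1$ and at
$k_3$. By \eqref{eq:affine},
\[
O_{k_2}\subseteq O_{k_1}\cap O_{k_3}.
\]

It remains to prove that these three sets coincide. By Step 3, the contribution of
the last item to $N_{C'}(t(k))$ is affine in $k$. So are $t(k)$ and the functions
$\nu(k)|O_{k_2}|$. Hence there is an affine function $\varphi$ such that
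\begin{equation}\label{eq:surplus}
f_{C'}(t(k))=\varphi(k)+\sum \nu(k)\,\bigl|O_k\setminus O_{k_2}\bigr| ,
\end{equation}
where the sum runs over all items but the last. All three positions $t(k)$ lie in
$C'$, and the critical position $t(k_2)$ maximizes $f_{C'}$ on $C'$ by
Lemma~\ref{lem:chain}. Therefore
\[
\varphi(k)\le f_{C'}(t(k))\le f_{C'}(t(k_2))=\varphi(k_2).
\]
By \eqref{eq:affine}, the function $\varphi$ is constant. So the sum in
\eqref{eq:surplus} vanishes, and $O_k=O_{k_2}$ for every item and all three $k$.
Thus $C'$ is regular, and the induction is complete. \qed
\end{proof}

The simplest instance of the theorem shows that our critical positions have the
property familiar from the Critical factorization theorem \cite{Lot}.

\begin{lemma}\label{lem:square}
If $szz$ is a prefix of $x^\omega$, the word $z$ is nonempty, and $|sz|$ is
critical, then $p$ divides $|z|$.
\end{lemma}

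\begin{proof}
Apply Theorem \ref{th:prefixes} to the pattern $s\lp z$, the exponents $1,2,3$, and
the offset $0$. \qed
\end{proof}

In this situation we say that the square $zz$ is \emph{centered} at $|sz|$.

\section{The beginning of an equation}\label{sec:first}

\subsubsection{Patterns without letters.}
We first prove the lemma needed for Theorem \ref{th:three}. It also serves as a
model for the general case.

\begin{lemma}\label{lem:first}
Let $u_1,\dots,u_m,v_1,\dots,v_n$ be nonempty words, where $m,n\ge1$. If
$u_1^k\cdots u_m^k=v_1^k\cdots v_n^k$ for three positive integers $k$, then $u_1$
and $v_1$ commute.
\end{lemma}

\begin{proof}
Let the exponents be $k_1<k_2<k_3$, and let $V=\lp{v_1}\cdots\lp{v_n}$. Suppose that
the primitive roots $x$ of $u_1$ and $w$ of $v_1$ differ. By symmetry, assume that
$|w|\le|x|=p$. For each of the three exponents, $x^k$ is a prefix of $V(k)$. If
$|v_1|\ge p$, then $x^{k_2}$ is a prefix of $v_1^{k_2}$, contrary to the
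Periodicity lemma. Hence $|v_1|<p$.

Let $t$ be the critical position with $|v_1|\le t<|v_1|+p$. Since $t<k_2p$, it is a
position of $V(k_2)$. Let it have offset $o$ in the copy number $i$ of $v_j$. With
$\sigma=|v_1\cdots v_{j-1}|$, we have $t=k_2\sigma+i|v_j|+o$.

\smallskip\noindent\emph{Case 1}: $i=0$. Then $j\ge2$, so $\sigma\ge|v_1|$ and
$\sigma+o\le t-\sigma<p$. Let $Z$ consist of $\lp{v_1}\cdots\lp{v_{j-1}}$ followed
by the first $o+1$ letters of $v_j$. Then $|Z(k)|\le kp$, so $Z(k)$ is a prefix of
$x^\omega$ for all three exponents.

\smallskip\noindent\emph{Case 2}: $i\ge1$. Then $\sigma+|v_j|<p$. Indeed, this is
already known if $j=1$, and otherwise $\sigma+|v_j|\le t-\sigma<p$. Let
$Z=\lp{v_1}\cdots\lp{v_j}$. Again $Z(k)$ is a prefix of $x^\omega$ for all three
exponents. Moreover $i=k_2-1$, since otherwise a square of period $|v_j|<p$ would
be centered at $t$, contrary to Lemma \ref{lem:square}.

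\smallskip
In both cases $t$ lies in the last copy of the last item of $Z(k_2)$. By Theorem
\ref{th:prefixes}, $p$ divides $|v_1|$, a contradiction. \qed
\end{proof}

\subsubsection{Following $x^\omega$ beyond the head.}
Let $P$ be a pattern with $x$-head $H$ and $x$-rate $a$, and let $p=|x|$. Let $y$ be
the word of the item that follows $H$, or the empty word if there is none. For
$k\ge1$, define
\begin{itemize}
\item $\lambda_P(k)$, the length of the longest common prefix of $P(k)$ and
$x^\omega$;
\item $c_P(k)$, the length of the longest common prefix of $H(k)y$ and $x^\omega$;
\item $\tau_P(k)$, the least critical position that is at least $c_P(k)$.
\end{itemize}
By \eqref{eq:head}, both $c_P$ and $\tau_P$ are affine with slope $ap$. Clearly
\begin{equation}\label{eq:lower}
\lambda_P(k)\ge c_P(k)>\tau_P(k)-p .
\end{equation}
The next lemma limits how often $\lambda_P(k)$ can exceed $\tau_P(k)$.

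\begin{lemma}\label{lem:beyond}
There are no integers $1\le k_1<k_2<k_3$ such that
\begin{align*}
\lambda_P(k_1)&>\tau_P(k_1),\\
\lambda_P(k_2)&>\tau_P(k_2)+p,\\
\lambda_P(k_3)&>\tau_P(k_3)+p\,\frac{k_3-k_2}{\max(1,k_2-2)} .
\end{align*}
\end{lemma}

\begin{proof}
Suppose that such integers exist. Put $c=c_P(k_2)$ and $t=\tau_P(k_2)$, so that
$0\le t-c<p$. Since $\lambda_P(k_2)>c$, the head is followed by an item, and
$H(k)y$ is a prefix of $x^\omega$. By the maximality of $H$, this item is a loop
$\lp y$ whose length is not divisible by $p$. Its second copy in $P(k_2)$ starts at
position $c$.

We have $|y|<p$. Otherwise the prefix of $y$ of length $p$ would occur in
$x^\omega$ at positions $c-|y|$ and $c$, because $\lambda_P(k_2)>c+p$. These
positions are not congruent modulo $p$.

We now cut $P$ at the position $t$ of $P(k_2)$.

\smallskip\noindent\emph{Case 1}: $t$ lies in a letter item, or in the first copy
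of a loop. This item comes after $\lp y$. Let $Z$ consist of all the preceding
items, followed by the letters of this copy up to and including the position $t$.

\smallskip\noindent\emph{Case 2}: $t$ lies in a loop $\lp z$, but not in its first
copy. Either this loop is $\lp y$, or its first copy lies within $[c,t)$. In both
cases $|z|<p$. If $t$ were not in the last copy, a square of period $|z|$ would be
centered at $t$ in $P(k_2)$. It would lie within the first $\lambda_P(k_2)$ letters,
contrary to Lemma \ref{lem:square}. So $t$ is in the last copy. Let $Z$ consist of
all items up to and including $\lp z$.

\smallskip
In both cases $Z$ contains the loop $\lp y$, the word $Z(k)$ is a prefix of $P(k)$
for all $k\ge1$, and $t$ lies in the last copy of the last item of $Z(k_2)$. Since
$|Z(k_2)|\le t+p$, the word $Z(k_2)$ is a prefix of $x^\omega$. Let $t(k)$ be the
position of $Z(k)$ that corresponds to $t=t(k_2)$ as in Theorem \ref{th:prefixes}.
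If $\sigma$ is the total length of the loops of $Z$ outside $H$, then
\[
t(k)=\tau_P(k)+\sigma(k-k_2).
\]

Each of these loops has at least $k_2-2$ complete copies within $[c,t)$, so
$(k_2-2)\sigma<p$. Also $\sigma<p$. Indeed, if $\lp y$ is the last item of $Z$, then
$\sigma=|y|$, and otherwise each of the loops has at least $k_2-1\ge1$ complete
copies within $[c,t)$. Therefore $\sigma<p/\max(1,k_2-2)$.

The assumed inequalities now give $t(k_1)<\lambda_P(k_1)$ and
$t(k_3)<\lambda_P(k_3)$. By Theorem \ref{th:prefixes}, $p$ divides $|y|$, a
contradiction. \qed
\end{proof}

\subsubsection{Heads with different rates.}
If two heads grow at different rates, they reach the same critical position for at
most one exponent. For every other solution of the equation, the side with the
shorter head has to follow $x^\omega$ beyond that head.

\begin{theorem}\label{th:rates}
Let $x$ be primitive, and let $U$ and $V$ be patterns with different $x$-rates. Then
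the set $K=\{k\ge1\mid U(k)=V(k)\}$ has at most seven elements, and it is not an
arithmetic progression with seven terms.
\end{theorem}

\begin{proof}
Assume that $U$ has the larger rate. All critical positions are congruent modulo
$p=|x|$, so
\[
\Delta(k)=\frac{\tau_U(k)-\tau_V(k)}{p}
\]
is an integer. It increases by at least one when $k$ increases by one. For
$k\in K$ we have $\lambda_U(k)=\lambda_V(k)$. Hence \eqref{eq:lower} gives
\begin{align}
\lambda_V(k)&>\tau_V(k)+p\,(\Delta(k)-1),\label{eq:V}\\
\lambda_U(k)&>\tau_U(k)+p\,(-\Delta(k)-1).\label{eq:U}
\end{align}
We count the elements of $K$ according to the sign of $\Delta$. At most one of them
has $\Delta=0$.

Suppose that $k_1<k_2<k_3$ are elements of $K$ with $\Delta>0$. Then
$\Delta(k_i)-1\ge k_i-k_1$. By \eqref{eq:V}, they satisfy the three inequalities of
Lemma \ref{lem:beyond} for the pattern $V$, which is impossible. So at most two
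elements have $\Delta>0$.

Suppose that $k_1<k_2<k_3<k_4$ are elements of $K$ with $\Delta<0$. Then
$-\Delta(k_i)-1\ge k_4-k_i$. By \eqref{eq:U}, the first two inequalities of Lemma
\ref{lem:beyond} hold for the pattern $U$. The third must fail, and therefore
\begin{equation}\label{eq:gaps}
k_4-k_3<\frac{k_3-k_2}{\max(1,k_2-2)} .
\end{equation}
In particular, $k_4-k_3<k_3-k_2\le k_3-2$. If there were a fifth such element
$k_5>k_4$, then \eqref{eq:gaps} applied to $k_2,k_3,k_4,k_5$ would give
\[
1\le k_5-k_4<\frac{k_4-k_3}{k_3-2}<1 .
\]
So at most four elements have $\Delta<0$, and $|K|\le4+1+2=7$.

If $|K|=7$, then its four smallest elements have $\Delta<0$. They are not equally
spaced, by \eqref{eq:gaps}. \qed
\end{proof}

With this, the proofs of Theorems \ref{th:main} and \ref{th:three} are complete.

\section{Additional notes}

\subsubsection{The constant.}
Theorem \ref{th:three} is sharp, but we have not determined the best constant in
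Theorem \ref{th:main}. By Example \ref{ex:three}, the least number of positive
exponents that always suffices lies between four and eight. The same example with
$c=3$ shows that the least $q$ in the question of Holub and Kortelainen satisfies
$4\le q\le7$.

\subsubsection{Several exponents.}
Suppose that each power in \eqref{eq:main} carries one of $d$ independent exponents
$k_1,\dots,k_d$. If the equality holds on $\{1,\dots,7\}^d$, then it holds on
$\N^d$. To see this, fix all exponents but one, apply Theorem \ref{th:main}, and
repeat for each coordinate in turn. The number of tests again does not depend on
the number of powers.

\subsubsection{Free groups.}
Theorem \ref{th:main} has no analogue in free groups. In the free group on $a$ and
$b$, the elements $g_j=b^jab^{-j}$ freely generate a subgroup. For $q\ge2$, the
iterated commutator
\[
[\dots[[\,g_1^{k-1},g_2^{k-2}\,],g_3^{k-3}\,],\dots,g_q^{k-q}\,]
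\]
is a product of constants and $k$th powers, and it is trivial exactly for
$k\in\{1,\dots,q\}$. The existence of an absolute bound is therefore a property of
free monoids that cannot be obtained by passing to the free group.

\end{document}
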